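# A short proof of the Kozma–Olevskiĭ representation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozma and Olevskiĭ proved that there are frequencies $\lambda(n)=n+o(1)$ such that every measurable function on $\mathbb R$ is the sum of an almost everywhere convergent series $\sum c_ne^{i\lambda(n)x}$. We give a short, self-contained proof of the full theorem, including the prescribed perturbations. It uses neither the Menshov–Körner lemma nor Olevskiĭ's completeness theorem. Each block of the series only reduces the weighted $L^{1/2}$ size of the remainder by a fixed factor, and Rudin–Shapiro polynomials suffice for this.

## 1. Introduction

Menshov proved that every measurable $2\pi$-periodic function is the sum of an almost everywhere convergent trigonometric series. Kozma and Olevskiĭ [3] obtained the following version for non-periodic functions. Throughout, $\mathbb N=\{1,2,\dots\}$.

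**Theorem.** *Let $\rho(k)$, $k\in\mathbb N$, be nonzero real numbers tending to $0$. There is a map $\kappa:\mathbb Z\to\mathbb N$, taking each value at least once and only finitely often, such that the frequencies*
$$\lambda(n)=n+\rho(\kappa(n))=n+o(1)$$
*have the following property. For every measurable $f:\mathbb R\to\mathbb C$ there are coefficients $c_n$ with*
$$f(x)=\lim_{\eta\to\infty}\sum_{|\lambda(n)|<\eta}c_ne^{i\lambda(n)x}\qquad\text{for almost every }x\in\mathbb R .$$

### Previous proofs

The proof in [3] rests on two external results.

* **(M) The Menshov–Körner lemma** [6, Lemma 1]. For all $\varepsilon,\delta>0$ there is a trigonometric polynomial with mean zero and coefficients smaller than $\varepsilon$, which is within $\varepsilon$ of $1$ outside a subset of $[0,2\pi]$ of measure $\delta$, and whose partial sums are bounded by a constant $C(\delta)$ independent of $\varepsilon$.
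* **(O) Olevskiĭ's completeness theorem** [9]. If $0\ne\sigma(n)-n\to0$, then the exponentials $e^{i\sigma(n)x}$ are complete in $L^0(\mathbb R)$.

These are combined through three successive approximations of each remainder. The errors and exceptional sets must be balanced against the constant $C(\delta)$ of the next stage.

The simplest later argument I know is also due to Kozma and Olevskiĭ [5]. It treats random perturbations, recovers a spectrum $n+o(1)$, and again quotes both (M) and (O). A streamlined proof of (M), with $C(\delta)=C/\delta$, is in [4, Lemma 2.1].

### What is new

The contribution of this note is the proof. The earlier proofs make each block of the series nearly equal to the current remainder $r$, which is why they need (M). Here a block is close to $ru$, where the multiplier $u$ is real and $|u|\le1$. The new remainder is then about $r(1-u)$. Since the square root is strictly concave, a suitable $u$ reduces a weighted integral of $|r|^{1/2}$ by the factor $31/32$. This gives three simplifications.

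1. **(M) is neither used nor reproved.** The multiplier need not be close to $1$. The real and imaginary parts of Rudin–Shapiro polynomials will do, and their partial sums have an absolute bound.
2. **There are no exceptional sets to track.** All convergence follows from one recursion of the form $d_j\le\frac{31}{32}d_{j-1}+2^{1-j}$.
3. **(O) is not needed.** We choose the frequencies after the approximating polynomials. A weaker statement then suffices, and it follows from the identity theorem and the formula for the Fejér kernel.

Beyond basic integration theory and Hilbert space facts, we use only the identity theorem and the injectivity of the Fourier transform.

### Credit for the ingredients

Products $Q(x)u(Nx)$ and the estimate for their partial sums come from the Olevskiĭ–Körner form of Menshov's method; see [6] and [4, §2]. Using one shift on each of many disjoint sets of integers goes back to Landau [7]. The separation device in Lemma 1 is adapted from [4, §3.2]. The polynomials in Lemma 2 are those of Golay, Shapiro and Rudin [10], and they have been used as factors of Riesz products, for example in [8].

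Remainders are multiplied by $1-\cos Nx$ in the proof of [4, Theorem 2], but there this is done in addition to applying (M). Iterating a fixed error reduction is a known way to obtain $L^p$ expansions [1]. The use of square roots to show that a product tends to zero goes back to Kakutani [2]. None of these results is assumed below.

### Notation

Put $e_t(x)=e^{itx}$. A *polynomial* is a finite sum $P=\sum a_te_t$ with real frequencies $t$. For an interval $I\subset\mathbb R$, write
$$P_I=\sum_{t\in I}a_te_t,\qquad \|P\|_A=\sum|a_t| .$$
For a weight $w>0$, put
$$[g]_w=\int_{\mathbb R}|g(x)|^{1/2}\,w(x)\,dx .$$
Then $[g+h]_w\le[g]_w+[h]_w$. When $w=e^{-|x|}$ we write simply $[g]$.

## 2. Two lemmas

The first lemma approximates a function using at most one frequency $n+\rho(k)$ for each integer $n$.

**Lemma 1.** *Let $g$ be bounded and measurable, $l\in\mathbb N$ and $\varepsilon>0$. There are a finite set $F\subset\mathbb Z$, integers $k_n\ge l$ for $n\in F$, and a polynomial*
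$$Q=\sum_{n\in F}a_ne_{n+\rho(k_n)}$$
*with $[g-Q]<\varepsilon$.*

*Proof.* Suppose $h\in L^2(e^{-|x|}dx)$ is orthogonal to $e_{\rho(k)}$ for all $k\ge l$. By Cauchy–Schwarz, the Fourier transform of $he^{-|x|}$ is analytic in the strip $|\operatorname{Im}\zeta|<\frac12$. It vanishes at these points $\rho(k)$, which accumulate at $0$, so $h=0$. Thus these exponentials span a dense subspace of $L^2(e^{-|x|}dx)$. By Hölder's inequality there is
$$q=\sum_{k=l}^m b_ke_{\rho(k)}\qquad\text{with}\qquad[g-q]<\varepsilon/2 .$$

To move the terms of $q$ to different integers, take the Fejér kernel
$$K(x)=\sum_{|s|<L}\Big(1-\frac{|s|}L\Big)e^{isx}=\frac1L\Big(\frac{\sin (Lx/2)}{\sin (x/2)}\Big)^2$$
and put
$$Q(x)=\sum_{k=l}^m b_ke_{\rho(k)}(x)\big(1-K(L^kx)\big).$$
The $k$-th term has frequencies $sL^k+\rho(k)$ with $0<|s|<L$. The integers $sL^k$ are all distinct, so $Q$ has the required form.

On $[-\pi,\pi]$ we have $\sqrt{K(x)}\le L^{-1/2}\min(L,\pi/|x|)$. Using periodicity and $\sum_{j\in\mathbb Z}e^{-|x+2\pi j|}\le2$, we get
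$$[q-Q]\le2\sum_{k=l}^m|b_k|^{1/2}\int_{-\pi}^{\pi}\sqrt{K(x)}\,dx=O\Big(\frac{\log L}{\sqrt L}\Big).$$
This is less than $\varepsilon/2$ for large $L$. ∎

**Lemma 2.** *For every $\varepsilon>0$ there are polynomials $u_1,\dots,u_8$ with nonzero integer frequencies such that:*

* **(a)** *all their coefficients have modulus at most $\varepsilon$;*
* **(b)** *$|(u_\nu)_I(x)|\le6$ for every $\nu$, every interval $I$ and every $x$;*
* **(c)** *$\frac18\sum_{\nu=1}^8|1-u_\nu(x)|^{1/2}\le\frac{31}{32}$ for every $x$.*

*Proof.* Define the normalized Rudin–Shapiro polynomials by $A_0=B_0=e_1/\sqrt2$ and
$$A_{m+1}=\frac{A_m+e_{2^m}B_m}{\sqrt2},\qquad B_{m+1}=\frac{A_m-e_{2^m}B_m}{\sqrt2}.$$
By induction, $A_m$ and $B_m$ have frequencies $1,\dots,2^m$ and coefficients $\pm2^{-(m+1)/2}$. The parallelogram law gives $|A_m|^2+|B_m|^2=1$.

Also by induction, their initial partial sums have modulus at most $3$. Indeed, an initial sum at level $m+1$ has the form $T/\sqrt2$ or $(A_m\pm e_{2^m}T)/\sqrt2$, where $T$ is an initial sum at level $m$, and $(1+3)/\sqrt2<3$. A sum over an interval is a difference of two initial sums, so its modulus is at most $6$.

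Take $m$ large and let $u_1,\dots,u_8$ be
$$\pm\operatorname{Re}A_m,\quad\pm\operatorname{Im}A_m,\quad\pm\operatorname{Re}B_m,\quad\pm\operatorname{Im}B_m .$$
Properties (a) and (b) follow from $\operatorname{Re}P=(P+\overline P)/2$ and $\operatorname{Im}P=(P-\overline P)/2i$.

For $-1\le t\le1$ we have
$$\sqrt{1-t}+\sqrt{1+t}\le2-t^2/4,$$
because the square of the left side is $2+2\sqrt{1-t^2}\le4-t^2$. Add this inequality over the real and imaginary parts of $A_m(x)$ and $B_m(x)$. The squares of these four numbers sum to $1$, so $\sum_\nu|1-u_\nu(x)|^{1/2}\le8-\frac14$. This is (c). ∎

## 3. Proof of the theorem

### Step 1. The frequencies

Call a function a *rational step function* if it is a finite linear combination, with coefficients in $\mathbb Q+i\mathbb Q$, of indicators of bounded intervals with rational endpoints. Let $g_1,g_2,\dots$ list each such function infinitely often. Lemma 1 gives polynomials
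$$Q_l=\sum_{n\in F_l}a_{l,n}e_{n+\rho(k_{l,n})},\qquad k_{l,n}\ge l,\qquad[g_l-Q_l]<1/l .$$
Choose $\varepsilon_l>0$ with $2\varepsilon_l\|Q_l\|_A\le2^{-l}$. Let $u_{l,1},\dots,u_{l,8}$ be given by Lemma 2 for $\varepsilon_l$, and let $S_l\subset\mathbb Z\setminus\{0\}$ be the finite set of their frequencies. Put
$$H_{l,\nu}(x)=Q_l(x)\,u_{l,\nu}(2N_lx),\qquad E_l=\{n+2sN_l:\ n\in F_l,\ s\in S_l\}.$$
Here the positive integers $N_1<N_2<\cdots$ are chosen successively so that $(-N_l,N_l)$ contains $F_l$, the frequencies of $Q_l$, and $E_1,\dots,E_{l-1}$.

Each element of $E_l$ has a unique representation $n+2sN_l$ and has modulus greater than $N_l$. Hence the sets $E_l$ are disjoint, and their union omits the infinitely many integers $N_1,N_2,\dots$. Define
$$\kappa(n+2sN_l)=k_{l,n}\qquad(n\in F_l,\ s\in S_l),$$
and let $\kappa$ map the remaining integers bijectively onto $\mathbb N$.

A value $k$ is taken once outside $\bigcup E_l$, and otherwise only on the finite set $E_1\cup\dots\cup E_k$. So $\kappa$ is onto and finite-to-one. With $\lambda(n)=n+\rho(\kappa(n))$, each $H_{l,\nu}$ is a linear combination of the $e_{\lambda(n)}$, $n\in E_l$.

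### Step 2. Partial sums of a block

For every interval $I$ and every $x$,
$$|(H_{l,\nu})_I(x)|\le6\,|Q_l(x)|+2^{-l}.\tag{1}$$

To see this, write $u_{l,\nu}=\sum_s\gamma_se_s$, so that $H_{l,\nu}=\sum_s\gamma_se_{2sN_l}Q_l$. The frequencies of the $s$-th term lie in the window $\big((2s-1)N_l,(2s+1)N_l\big)$.

The windows contained in $I$ correspond to consecutive values of $s$. By (b), together they contribute at most $6|Q_l(x)|$. At most two other windows meet $I$, and by (a) each contributes at most $\varepsilon_l\|Q_l\|_A$. This proves (1).

### Step 3. Choosing the blocks

Now let $f$ be measurable and put $w=e^{-|x|}/(1+|f|)$. Then $w>0$ and $[f]_w<\infty$.

Any measurable $r$ with $[r]_w<\infty$ can be approximated in $[\,\cdot\,]_w$ by rational step functions: truncate $r$, approximate in $L^1(w\,dx)$, and apply Cauchy–Schwarz. Each rational step function occurs infinitely often among the $g_l$, and $[g_l-Q_l]_w<1/l$. Therefore
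$$\liminf_{l\to\infty}\,[r-Q_l]_w=0 .\tag{2}$$

Next, apply (c) at the point $2N_lx$, multiply by $|Q_l(x)|^{1/2}w(x)$, and integrate. It follows that one of the eight polynomials $H_{l,\nu}$, which we call $H_l$, satisfies
$$[Q_l-H_l]_w\le\tfrac{31}{32}\,[Q_l]_w .\tag{3}$$

Set $r_0=f$ and $l_0=0$. For $j\ge1$, use (2) to choose $l_j>l_{j-1}$ with $[r_{j-1}-Q_{l_j}]_w\le2^{-j}$, and put $r_j=r_{j-1}-H_{l_j}$. By subadditivity and (3),
$$[Q_{l_j}]_w\le[r_{j-1}]_w+2^{-j},\qquad [r_j]_w\le\tfrac{31}{32}\,[r_{j-1}]_w+2^{1-j}.$$
The second inequality gives $\sum_j[r_j]_w\le32([f]_w+2)$. The first then gives $\sum_j[Q_{l_j}]_w<\infty$.

By monotone convergence, $\sum_j|r_j(x)|^{1/2}$ and $\sum_j|Q_{l_j}(x)|^{1/2}$ are finite for almost every $x$. At each such $x$ we have $r_j(x)\to0$, and so
$$\sum_jH_{l_j}(x)=f(x),\qquad\sum_j|Q_{l_j}(x)|<\infty .\tag{4}$$

### Step 4. Convergence

Since the sets $E_l$ are disjoint, we can define $c_n$ by writing $H_{l_j}=\sum_{n\in E_{l_j}}c_ne_{\lambda(n)}$ and setting $c_n=0$ for all other $n$. Then
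$$\sum_{|\lambda(n)|<\eta}c_ne^{i\lambda(n)x}=\sum_j(H_{l_j})_{(-\eta,\eta)}(x).$$

Fix $x$ satisfying (4). The $j$-th term on the right equals $H_{l_j}(x)$ once $\eta$ is large. By (1), it is bounded for all $\eta$ by $6|Q_{l_j}(x)|+2^{-l_j}$, which is summable in $j$. By dominated convergence for series, the right side tends to $\sum_jH_{l_j}(x)=f(x)$ as $\eta\to\infty$. ∎

**Remark.** The same argument proves Menshov's original theorem, and Lemma 1 is then unnecessary. Let $(Q_l)$ list infinitely often each polynomial with integer frequencies and coefficients in $\mathbb Q+i\mathbb Q$. Take $\lambda(n)=n$ and integrate over $[0,2\pi]$ instead of $\mathbb R$. Then (2) follows from the density of trigonometric polynomials, and the rest is unchanged.
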